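\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{Elementary bounds on irredundant bases for soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an irreducible soluble subgroup of $\GL_d(q)$, and let $I(H)$ be the greatest length of an irredundant base for its action on vectors. Brenner, del Valle and Roney-Dougal found asymptotically tight bounds on $I(H)$. We give a short proof of their theorem that uses only textbook group theory. It avoids the classification of maximal soluble linear groups, the theory of extraspecial groups and the P\'alfy--Wolf theorem. It also reduces the upper bound for primitive $H$ from $6.49\log_2 d+1$ to $6\log_2 d+1$, and removes two hypotheses from the lower bound.
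\end{abstract}

\section{Introduction}

Let $G$ be a group of permutations of a finite set. A sequence $(\delta_1,\dots,\delta_k)$ of points is \emph{irredundant} if, for each $i$, some element of $G$ fixes $\delta_1,\dots,\delta_{i-1}$ and moves $\delta_i$. It is a \emph{base} if only the identity fixes all of its terms. We write $I(G)$ for the greatest length of an irredundant base.

Seress~\cite{Seress} proved that a primitive soluble permutation group always has a base of length at most $4$, but its irredundant bases can be much longer. For primitive groups that are not large base, $I(G)$ is at most logarithmic in the degree~\cite{GLS,KRD}. The soluble case was analysed by Brenner, del Valle and Roney-Dougal~\cite{BDR}, and the purpose of this paper is to give a simpler proof of their main theorem.

The theorem concerns linear groups, acting on vectors. An irreducible group is \emph{primitive} if it does not permute the summands of any decomposition of the space as a direct sum of two or more non-zero subspaces. Logarithms are to base $2$, and $\Omega(n)$ is the number of factors when $n$ is written as a product of primes.

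\begin{theorem}\label{thm:main}
Let $H\le\GL_d(q)$ be irreducible and soluble.
\begin{enumerate}
\item[(i)] We have $I(H)\le d$. For all $d$ and all $q>2$, some such $H$ attains equality.
\item[(ii)] If $H$ is primitive, then $I(H)\le 6\log d+1$.
\item[(iii)] For all $(d,q)\ne(1,2)$, some such $H$ is primitive and satisfies $I(H)\ge\Omega(d)+1$.
\item[(iv)] If the Fitting subgroup of $H$ is absolutely irreducible, then $I(H)\ge\Omega(d)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{BDR}, with three differences. There the constant in (ii) is $6.49$, and (iv) assumes in addition that $H$ is primitive and not semilinear. Also, the pair $(1,2)$ is not excluded there from (iii). It has to be, because the trivial group $\GL_1(2)$ has no non-empty irredundant sequence.

By a theorem of Galois, a primitive soluble permutation group $G$ has the form $\F_p^d\rtimes H$, with $p$ prime and $H\le\GL_d(p)$ irreducible. It is called \emph{basic} if $H$ is primitive. Since $I(G)=I(H)+1$ and the degree is $p^d$, we obtain the following as in~\cite{BDR}. For the examples, take $q=3$ in (i), and take $q=2$ with $d\ge2$ a power of $2$ in (iii).

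\begin{corollary}
A primitive soluble permutation group $G$ of degree $n$ satisfies $I(G)\le\log n+1$, and satisfies $I(G)\le6\log\log n+2$ if it is basic. Infinitely many such groups have $I(G)\ge0.63\log n+1$, and infinitely many basic ones have $I(G)\ge\log\log n+2$.
\end{corollary}

The substance of the theorem lies in (ii) and (iv). In~\cite{BDR} both are proved by writing a Fitting subgroup as a tensor product of extraspecial groups and scalars. The upper bound then rests on the structure of maximal primitive soluble groups~\cite{Short} and the order bound of P\'alfy~\cite{Palfy} and Wolf~\cite{Wolf}, and the lower bound on explicit matrices for each type of extraspecial group. We need none of these. For (ii), a single lemma about a socle does two jobs: it reduces the problem to counting the prime factors of the order of a completely reducible group, and it supplies the inductive step in that count. For (iv), we split off one prime factor of $d$ at a time, using only nilpotency. Apart from Clifford's theorem and the theorem of Galois just mentioned, we quote one classical fact about groups of prime power order (Lemma~\ref{lem:pgroup}).

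Several of the ideas come from earlier work. The examples for (i) and (iii), and the plan of bounding $I(H)$ by the length of a subgroup chain, are those of~\cite{BDR}. Lemma~\ref{lem:socle} is a stripped-down form of Suprunenko's analysis of primitive soluble groups~\cite{Suprunenko}; see also~\cite{MW}. The induction in Proposition~\ref{prop:length} is modelled on those of P\'alfy and Wolf. The sharp form of that proposition is due to Glasby, Praeger, Rosa and Verret~\cite[Theorem~1.3]{GPRV}, who treat insoluble groups as well and use the classification of finite simple groups; quoting their result would replace $6$ by $16/3$ in (ii). The descent through a normal subgroup $C_r\times C_r$ in Proposition~\ref{prop:nilpotent} is a device from the representation theory of nilpotent groups, as in Roquette~\cite{Roquette}.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The separate results of~\cite{BDR} on greedy bases are not considered here.

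\section{Irredundant bases of irreducible soluble groups}\label{sec:proof}

Subsections~\ref{sub:primitive} and~\ref{sub:length} prepare the upper bound, and Subsection~\ref{sub:nilpotent} the lower bound. We assemble the proof in Subsection~\ref{sub:main}. All groups are finite.

We begin with some conventions. For a group $X$, put $\ell(X)=\Omega(|X|)$. Then $\ell(X)\le\log|X|$, a proper subgroup has smaller $\ell$, and $\ell(X)=\ell(Y)+\ell(X/Y)$ whenever $Y\trianglelefteq X$. A \emph{module} for $X$ is a finite abelian group on which $X$ acts by automorphisms. It is \emph{completely reducible} if it is a direct sum of irreducible submodules, which may have different characteristics.

We shall use two immediate consequences of the definition of irredundance. A sequence that is irredundant for a subgroup is irredundant for the whole group, and every irredundant sequence extends to an irredundant base.

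\subsection{Primitive linear groups}\label{sub:primitive}

Recall that the \emph{socle} of a group is the product of its minimal normal subgroups.

\begin{lemma}\label{lem:socle}
Let $V=\F_q^d$ and let $H\le\GL(V)$ be primitive and soluble. Let $A$ be maximal among the abelian normal subgroups of $H$, let $C=C_H(A)$, and let $W=B/A$ be the socle of $C/A$.
\begin{enumerate}
\item[(i)] The $\F_q$-span $K$ of $A$ is a field. If $a=[K:\F_q]$ and $e=\dim_KV$, then $d=ae$ and $|H:C|$ divides $a$.
\item[(ii)] The group $W$ is a faithful completely reducible module for $C/B$, and $|W|\le e^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Clifford's theorem and primitivity, $V$ is a direct sum of isomorphic irreducible $\F_qA$-modules. So the commutative ring $K$ has a faithful irreducible module, and is therefore a field. Conjugation gives a homomorphism $H\to\Gal(K/\F_q)$ with kernel $C$, and (i) follows. Note that $A\le K^\times$ is cyclic.

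(ii) The socle of the soluble group $C/A$ is a direct product of abelian minimal normal subgroups, so $W$ is a completely reducible module for $C$. Let $D\ge B$ be the kernel of this action. Since $A$ is central in $C$, there is a homomorphism
\[
D\longrightarrow\Hom(W,A),\qquad g\longmapsto\chi_g,\quad\text{where }\chi_g(bA)=[g,b],
\]
and its kernel is $C_C(B)$. Now $Z(B)$ is an abelian normal subgroup of $H$ containing $A$, so $Z(B)=A$. Thus the normal subgroup $C_C(B)/A$ of $C/A$ meets the socle trivially, which forces $C_C(B)=A$. As $A$ is cyclic, we get $|D/A|\le|\Hom(W,A)|\le|W|$. Hence $D=B$, and $C/B$ acts faithfully.

Finally, $B$ acts $K$-linearly by conjugation on $\End_K(V)$, and $b^{-1}gb=\chi_g(bA)\,g$ for all $b,g\in B$. So representatives $g$ for the cosets of $A$ in $B$ are common eigenvectors for this action, with pairwise distinct characters $\chi_g$. They are therefore linearly independent over $K$, and $|W|\le\dim_K\End_K(V)=e^2$.
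\end{proof}

\subsection{Completely reducible groups}\label{sub:length}

Lemma~\ref{lem:socle} leads us to bound $\ell(C/A)=\ell(W)+\ell(C/B)$ in terms of $|W|$, and the same lemma allows us to do so by induction. Since $k^2\le2^k$ for $k\ne3$, and $3^6<2^{10}$, every positive integer $k$ satisfies
\begin{equation}\label{eq:log}
6\log k<3k+1\le4k.
\end{equation}

\begin{proposition}\label{prop:length}
Let $G$ be a soluble group, and let $M\ne0$ be a faithful completely reducible $G$-module. Then
\[
\ell(M)+\ell(G)\le3\log|M|-2.
\]
\end{proposition}

\begin{proof}
We use induction on $|M|$.

Suppose first that $G$ permutes the summands of a decomposition $M=M_1\oplus\dots\oplus M_k$ into $k\ge2$ non-zero subgroups, and choose $k$ as small as possible. Let $N$ be the kernel of the action on the summands, and let $T=G/N$. We could merge summands along orbits or blocks of $T$, so by minimality either $k=2$ and $T=1$, or $T$ is a primitive permutation group. In the latter case $T=U\rtimes T_0$, where $U$ is a faithful irreducible $T_0$-module of order $k<|M|$, and induction gives $\ell(T)\le3\log k-2$. By~\eqref{eq:log}, in both cases $\ell(T)\le2k-2$.

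By Clifford's theorem, each $M_i$ is a completely reducible module for the group $N_i$ that $N$ induces on it. Since $N$ embeds in $N_1\times\dots\times N_k$, induction yields
\[
\ell(M)+\ell(G)\le\sum_{i=1}^k\bigl(\ell(M_i)+\ell(N_i)\bigr)+\ell(T)\le(3\log|M|-2k)+(2k-2),
\]
as required.

Suppose now that there is no such decomposition. Then $M$ is irreducible, so it is a vector space over a prime field $\F_p$, and $G$ is a primitive linear group. Apply Lemma~\ref{lem:socle} to $G$ with $q=p$, and put $Q=|K|=p^a$. Then $|M|=Q^e$ and $\ell(M)=ae$, while $|G:C|$ divides $a$ and $|A|$ divides $Q-1$. Hence
\begin{equation}\label{eq:count}
\ell(M)+\ell(G)\le s+a(e-1)+\ell(C/A),\qquad\text{where }s=a+\Omega(a)+\Omega(Q-1).
\end{equation}
We claim that $s\le3\log Q-2$. Certainly $\Omega(a)\le a-1$. If $p=2$ then also $\Omega(Q-1)\le a-1$, so $s\le3a-2$. If $p$ is odd then $3a\le2\log Q$, so $s\le(3a-2)+\log Q\le3\log Q-2$. This proves the claim. Since $a\le\log Q$, the result follows from~\eqref{eq:count} whenever
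\begin{equation}\label{eq:enough}
\ell(C/A)\le2(e-1)\log Q.
\end{equation}

We may therefore assume that $C\ne A$. Then $W\ne1$, so $e\ge2$. Moreover $A\ne1$, because $G$ is non-trivial and soluble, so $Q\ge3$. Thus $|W|\le e^2<3^e\le|M|$, and induction applied to $C/B$ and $W$ gives $\ell(C/A)\le6\log e-2$. As $\ell(C/A)$ is an integer, \eqref{eq:log} shows that
\[
\ell(C/A)\le3e-2\le4(e-1).
\]
If $Q\ge4$, this implies~\eqref{eq:enough}. If $Q=3$, then $a=1$ and $s=2$, so the right-hand side of~\eqref{eq:count} is at most $4e-1\le\frac92e-2<3e\log3-2$.
\end{proof}

\subsection{Nilpotent groups}\label{sub:nilpotent}

For the lower bound we use the following standard result.

\begin{lemma}[{\cite[Theorem~5.4.10]{Gorenstein}}]\label{lem:pgroup}
Let $r$ be a prime, and let $P$ be an $r$-group whose abelian normal subgroups are all cyclic. Then $P$ is cyclic, or $r=2$ and $P$ is dihedral, semidihedral or generalised quaternion. In the latter case $P$ has a cyclic subgroup of index $2$.
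\end{lemma}

\begin{proposition}\label{prop:nilpotent}
If $N\le\GL_d(q)$ is nilpotent and absolutely irreducible, then $I(N)\ge\Omega(d)$.
\end{proposition}

\begin{proof}
We use induction on $d$. There is nothing to prove if $d=1$, and if $d=2$ then $N\ne1$, so $I(N)\ge1$. Let $d>2$, let $V=\F_q^d$, and let $\overline V=V\otimes\overline{\F}_q$. If a subgroup $X\le N$ preserves a non-zero subspace $U$ of $\overline V$, then the images of $U$ under $N$ span $\overline V$, so
\begin{equation}\label{eq:span}
d\le|N:X|\dim U.
\end{equation}

An abelian group preserves a line of $\overline V$, so by~\eqref{eq:span} the group $N$ has no cyclic subgroup of index at most $2$. Since $N$ is the direct product of its Sylow subgroups, Lemma~\ref{lem:pgroup} shows that some Sylow $r$-subgroup $P$ has a non-cyclic abelian normal subgroup. The elements of order dividing $r$ in this subgroup form a normal subgroup of $P$ of order at least $r^2$, and a chief series of $P$ through it provides a normal subgroup $E\cong C_r\times C_r$. Then $E\trianglelefteq N$. Put $X=C_N(E)$. The quotient $N/X$ is an $r$-subgroup of $\Aut(E)\cong\GL_2(r)$, so $|N:X|\le r$.

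Let $V_1$ be a homogeneous component of the $\F_qE$-module $V$. As in Lemma~\ref{lem:socle}(i), the group that $E$ induces on $V_1$ lies in the multiplicative group of a field, so it is cyclic. Hence some non-identity element $g\in E$ fixes $V_1$ pointwise, and in particular $V_1\ne V$. By Clifford's theorem, $N$ permutes the homogeneous components transitively and $X$ preserves each of them. Therefore $|N:X|=r$, there are exactly $r$ components, and $\dim V_1=d/r$.

By~\eqref{eq:span}, the nilpotent group that $X$ induces on $V_1$ is absolutely irreducible. So by induction $V_1$ contains a sequence of at least $\Omega(d)-1$ vectors that is irredundant for $X$, and hence for $N$. This sequence is fixed by $g$, so it extends to a strictly longer irredundant base for $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

We treat the two general bounds first, and then the examples.

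\begin{proof}[Proof of (ii) and (iv)]
Let $H$ be primitive, and use the notation of Lemma~\ref{lem:socle}. Let $(v_1,\dots,v_k)$ be an irredundant base with $k\ge1$. Then $v_1\ne0$, and $A\le K^\times$, so $H_{v_1}\cap A=1$. Thus $H_{v_1}$ embeds in $H/A$. The remaining vectors give a strictly descending chain of $k-1$ proper subgroups of $H_{v_1}$, so $k-1\le\ell(H/A)$.

If $W=1$ then $C=A$, and otherwise Proposition~\ref{prop:length} applies to $C/B$ and $W$. In either case $\ell(C/A)\le3\log|W|\le6\log e$. Therefore
\[
I(H)\le1+\ell(H/C)+\ell(C/A)\le1+\log a+6\log e\le1+6\log d,
\]
which is (ii). The Fitting subgroup $F(H)$ is nilpotent and $I(H)\ge I(F(H))$, so (iv) follows from Proposition~\ref{prop:nilpotent}.
\end{proof}

\begin{proof}[Proof of (i) and (iii)]
A linear map that fixes some vectors also fixes their span. Hence irredundant sequences are linearly independent, and $I(H)\le d$.

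For $q>2$, take the soluble monomial group $H=\F_q^\times\wr C_d$. Fix $\lambda\in\F_q\setminus\{0,1\}$, and let $t_i\in H$ multiply the $i$th coordinate by $\lambda$. The elements $t_i$ show that the standard basis is irredundant, so $I(H)=d$. Each $t_i-1$ is a non-zero multiple of a coordinate projection, so a non-zero invariant subspace contains one standard basis vector, and hence all of them. Thus $H$ is irreducible, and (i) is proved.

For (iii), let $H=\F_{q^d}^\times\rtimes\Gal(\F_{q^d}/\F_q)$ act on $V=\F_{q^d}$. This soluble group is transitive on the non-zero vectors, so it preserves neither a proper non-zero subspace nor the union of the summands of a proper direct decomposition. Hence it is primitive. Choose a chain of fields
\[
\F_q=K_0<K_1<\dots<K_m=\F_{q^d},\qquad m=\Omega(d),
\]
put $v_0=1$, and for $1\le i\le m$ choose $v_i$ with $K_i=\F_q(v_i)$. The pointwise stabiliser of $(v_0,\dots,v_i)$ is $\Gal(K_m/K_i)$. These groups decrease strictly to $1$, and the first is a proper subgroup of $H$ because $q^d>2$. So $(v_0,\dots,v_m)$ is an irredundant base of length $\Omega(d)+1$.
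\end{proof}

\end{document}
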